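\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\makeatletter\@addtoreset{equation}{section}\makeatother

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\UU{\mathcal{U}}
\def\LL{\mathcal{L}}
\def\FF{\mathcal{F}}
\def\NN{\mathcal{N}}
\def\RR{\mathcal{R}}
\def\YY{\mathcal{Y}}
\def\g{\mathfrak{g}}
\def\bi{\mathbf{i}}
\def\bT{\mathbf{T}}
\def\Mbar{\overline{M}}
\def\ord{\mathrm{ord}}
\def\Res{\mathrm{Res}}
\def\Tor{\mathrm{Tor}}
\def\Lie{\mathrm{Lie}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Points on rational normal curves]{On singularities of the varieties of points on rational normal curves}
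\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the ABCT variety $V(k,n)$, the subvariety of the Grassmannian which corresponds to configurations of $n$ points on a rational normal curve in $\PP^{k-1}$. We prove that it is normal, Cohen--Macaulay and has rational singularities whenever $\min(k,n-k)\le 5$. The Cohen--Macaulay property was known earlier in the case of conics. We deduce that Jordan pairs and Jordan triple systems have no special identities of degree less than $11$. We also show that the bound is sharp, so that $V(k,n)$ is Cohen--Macaulay if and only if $\min(k,n-k)\le 5$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

Let $G(k,n)$ be the Grassmannian of $k$-dimensional subspaces in $\C^n$, where $0<k<n$. Let $V(k,n)\subset G(k,n)$ be the closure of the set of row spaces of the matrices
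\begin{equation}\label{vandermonde}
\big(a_jz_j^{\,i}\big)_{0\le i\le k-1,\ 1\le j\le n},
\end{equation}
where $a_j\ne0$ and the numbers $z_j$ are distinct. The columns of such a matrix lie on a rational normal curve in $\PP^{k-1}$. For $2\le k\le n-2$ the variety $V(k,n)$ has dimension $2n-4$, and it is the closure of the image of $G(2,n)$ under the Veronese map. A closely related object is the Veronese compactification $V_{d,n}\subset(\PP^d)^n$, the closure of the set of $n$-tuples of points lying on a rational normal curve.

The variety $V(k,n)$ appeared in the work of Arkani-Hamed, Bourjaily, Cachazo and Trnka \cite{ABCT} on scattering amplitudes, and it is called the ABCT variety. Questions on its geometry were raised by Lam \cite{Lam}. The quotients of $V_{d,n}$ by $\mathrm{SL}_{d+1}$ are birational models of the moduli space $\Mbar_{0,n}$ related to conformal blocks \cite{Gi}.

A basic problem is to decide when these varieties are normal or Cohen--Macaulay. Caminata, Giansiracusa, Moon and Schaffler proved that $V_{2,n}$ has both properties, and that $V_{3,n}$ is not normal for $n\ge 8$, see \cite{CGMS}. Agostini, Ramesh and Shen proved that $V(3,n)$ is Cohen--Macaulay \cite{ARS}. The positive results use that a conic is a hypersurface, which makes the varieties determinantal (see also \cite{CMS}). By duality they also cover the case $n-k=3$. We have found no published answer for $V(k,n)$ with $4\le k\le n-4$.

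In this paper we show that $V(k,n)$ has rational singularities if $\min(k,n-k)\le5$ (Theorem \ref{mainth}, the main result). In particular, the non-normality of $V_{3,n}$ is confined to the planar configurations. The proof adapts Kempf's geometric technique (see \cite[Chapter 5]{We}) to a family of rational curves. Together with duality this reduces the problem, for all $n$ at once, to the vanishing of five cohomology groups. We establish the vanishing on a resolution of $G(2,k)$ by comparing orders of zeros with discrepancies.

The result has a consequence in nonassociative algebra. An identity is called \emph{special} if it holds in the Jordan structures that come from associative algebras but not in all Jordan structures. Glennie \cite{Gl} proved that the least degree of a special identity of Jordan algebras is $8$, and special identities of triple systems go back to Loos and McCrimmon \cite{LM}. We derive that for Jordan pairs and triple systems there are none of degree less than $11$ (Theorem \ref{jordanth}). We do not know an earlier proof of this bound. In the opposite direction, one of Glennie's identities shows that Theorem \ref{mainth} cannot be extended, which gives the answer for all $k$ and $n$ (Theorem \ref{classification}).

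The paper is arranged as follows. In Section \ref{section:cauchy} we pass to affine charts and obtain a cohomological criterion for rational singularities. The vector bundles that occur in it are studied in Section \ref{section:bundles}, and the linear algebra that we need is collected in Section \ref{section:elementary}. In Section \ref{section:conclusions} we prove the main theorem. Section \ref{section:jordan} deals with Jordan pairs, and in the last section we treat the case $\min(k,n-k)\ge6$.

We work over $\C$. Varieties with rational singularities are normal by definition, and they are Cohen--Macaulay.

\section{Cauchy matrices and rational curves}
\label{section:cauchy}

In this section we describe $V(k,n)$ locally and relate its singularities to syzygies of rational curves.

Let $C_{k,m}$ be the closure of the set of $k\times m$ matrices
\begin{equation}\label{cauchy}
c_{ij}=\frac{u_iv_j}{x_i-y_j},
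\end{equation}
where $u_i,v_j\ne0$ and all $x_i,y_j$ are distinct. Equivalently, $C_{k,m}$ is the closure of the set of matrices with non-zero entries such that $(1/c_{ij})$ has rank at most $2$. Thus $C_{k,m}\cong C_{m,k}$, and $C_{k,m}$ is an affine space if $\min(k,m)\le2$. For $k,m\ge2$ one has $\dim C_{k,m}=2(k+m)-4$.

\begin{lemma}\label{charts}
The intersection of $V(k,n)$ with each standard affine chart of $G(k,n)$ is isomorphic to $C_{k,n-k}$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider the chart of matrices $(\mathrm{Id}\mid c)$. Put $x_i=z_i$ for $i\le k$, $y_j=z_{k+j}$, and $P(z)=\prod_i(z-x_i)$. By Lagrange interpolation the row space of \eqref{vandermonde} has the coordinates
$$
c_{ij}=\frac{a_{k+j}P(y_j)}{a_iP'(x_i)(y_j-x_i)}.
$$
These are precisely the matrices \eqref{cauchy}.
\end{proof}

Fix $k\ge3$, and let $e_1,\ldots,e_k$ be the coordinate points of $\PP^{k-1}$. Let $M$ be the space of stable maps $f\colon\Gamma\to\PP^{k-1}$ of genus $0$ and degree $k-1$ with $k$ marked points, such that the $a$-th marked point is sent to $e_a$. If $\Gamma=\PP^1$, then
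\begin{equation}\label{reciprocal}
f=(1/\ell_1:\ldots:1/\ell_k),
\end{equation}
where $\ell_a$ are pairwise non-proportional linear forms, defined up to the action of $\mathrm{GL}_2$. So these maps correspond to the points of $G=G(2,k)$ at which all Pl\"ucker coordinates $p_{ab}=\det(\ell_a,\ell_b)$ are non-zero.

\begin{lemma}\label{family}
The space $M$ is a smooth projective variety birational to $G$. It carries a universal curve $\YY\to M$, and the fibre powers $\YY^m$ over $M$ have rational singularities.
\end{lemma}

\begin{proof}
The curve $f(\Gamma)$ is connected and spans $\PP^{k-1}$, so its degree is at least $k-1$. Hence $f$ is birational on the union of the non-contracted components, and it has no automorphisms. Near such a map the space of all stable maps is a smooth fine moduli space, and the parameters that smooth the nodes are part of a system of local coordinates \cite[Theorems 2, 3]{FP}. The same is true for $M$. Indeed, $\mathrm{PGL}_k$ is transitive on the $k$-tuples of independent points, so over such tuples the evaluation map is a locally trivial fibration compatible with the universal curve.

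It follows that the maps \eqref{reciprocal} are dense in $M$. It also follows that $\YY^m$ is locally a product of a smooth variety and of varieties $\{s_1t_1=\ldots=s_rt_r\}$. The latter are normal toric varieties, so their singularities are rational.
\end{proof}

Let $B=\bigoplus_b B_b=\C[c_1,\ldots,c_k]$. For a point of $M$ put $L=f^*\OO(1)$ and $R=\bigoplus_{b}H^0(\Gamma,L^b)$. For $b\ge0$ one has $H^1(\Gamma,L^b)=0$ and $\dim R_b=b(k-1)+1$. Therefore the $B$-module $R$ has Castelnuovo--Mumford regularity at most $1$. The map $B\to R$ is bijective in degrees at most $1$. Hence it is surjective, and its kernel is generated by quadrics and has a linear resolution.

The Betti numbers of $R$ are then determined by the Hilbert function, so they are constant on $M$. The rings $R$ form a sheaf $\RR$ on $M$, and we obtain a finite resolution
\begin{equation}\label{resolution}
\ldots\to\UU_2\otimes B(-3)\to\UU_1\otimes B(-2)\to\OO_M\otimes B\to\RR\to0
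\end{equation}
with vector bundles $\UU_i$. Here $\UU_1\subset\OO_M\otimes B_2$ is the subbundle of quadrics containing the curve, and $\UU_2\subset\OO_M\otimes B_2\otimes B_1$ is the subbundle of their linear syzygies. Put $\UU_0=\OO_M$. For $\bi=(i_1,\ldots,i_m)\in\Z_{\ge0}^m$ put
$$
\UU_\bi=\UU_{i_1}\otimes\ldots\otimes\UU_{i_m},\qquad |\bi|=i_1+\ldots+i_m.
$$

\begin{proposition}\label{criterion}
Let $k\ge3$ and $m\ge2$. The variety $C_{k,m}$ has rational singularities if and only if $H^j(M,\UU_\bi)=0$ for all non-zero $\bi\in\Z_{\ge0}^m$ and all $j\ge|\bi|$.
\end{proposition}

\begin{proof}
Let $\widetilde C$ be the total space of the direct sum of the $m$ pull-backs of $\OO_{\PP^{k-1}}(-1)$ to $\YY^m$. It has rational singularities by Lemma \ref{family}. It maps properly to the space of $k\times m$ matrices, and by \eqref{reciprocal} the image is $C_{k,m}$. The map onto the image is birational, since a rational normal curve is determined by $k+2$ of its points.

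Let $P=B^{\otimes m}$ be the polynomial ring in the entries of the matrix. We see that $C_{k,m}$ has rational singularities if and only if the complex of graded $P$-modules
$$
K=\mathrm{R}\Gamma(\widetilde C,\OO)=\mathrm{R}\Gamma(M,\RR^{\otimes m})
$$
has cohomology only in degree $0$, and this cohomology is generated by $1$. By Nakayama's lemma this means that $\Tor^P_t(K,\C)=0$ for $t<0$ and $\Tor^P_0(K,\C)=\C$.

The tensor product of $m$ copies of \eqref{resolution} is a resolution of $\RR^{\otimes m}$. Its differentials vanish modulo the variables of $P$. Hence
\begin{equation}\label{tor}
\Tor^P_t(K,\C)=\bigoplus_{\bi}H^{|\bi|-t}(M,\UU_\bi).
\end{equation}
Since $M$ is rational, the term $\bi=0$ contributes only $\C$ to $\Tor_0$. The statement follows.
\end{proof}

\section{Syzygy bundles on a resolution of the Grassmannian}
\label{section:bundles}

In this section $k=4$ or $k=5$. We construct line bundles inside $\UU_1$ and $\UU_2$ and study their cohomology.

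Let $Z$ be the space of cycles of the complete graph on $\{1,\ldots,k\}$. It consists of the skew-symmetric matrices $(\eta_{ab})$ with $\sum_b\eta_{ab}=0$ for all $a$. A \emph{triangle} is a subset $T=\{a<b<c\}$, which we also write as $abc$. It gives the cycle $\eta_T$ with $\eta_{ab}=\eta_{bc}=\eta_{ca}=1$. For a subset $S$ let $Z_S\subset Z$ be the space of cycles supported on $S$. The triangles in $S$ that contain a fixed vertex of $S$ give a basis of $Z_S$.

A quadric through the points $e_a$ contains no squares of coordinates. In an affine coordinate on $\PP^1$ one has $p_{ab}/(\ell_a\ell_b)=(\log \ell_a/\ell_b)'$. Hence the quadrics containing the curve \eqref{reciprocal} are
\begin{equation}\label{quadrics}
\sum_{a<b}\eta_{ab}\,p_{ab}\,c_ac_b,\qquad\eta\in Z.
\end{equation}
Denote by $\omega_T$ the quadric corresponding to $\eta_T$. Its coefficients define a rational map $\phi_T=(p_{ab}:p_{bc}:p_{ca})$ from $G$ to $\PP^2$.

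For $3\le|S|\le k-1$ let $Y_S\subset G$ be the locus where the forms $\ell_a$, $a\in S$, are proportional. It is irreducible of codimension $|S|-1$. Let $v_S$ be the order of vanishing at its generic point. Then $v_S(p_{ab})=1$ if $a,b\in S$, and $v_S(p_{ab})=0$ otherwise. We write $\hat c$ for the complement of a vertex $c$.

Choose a smooth projective variety $X$ with birational morphisms to $M$ and to $G$, such that all $\phi_T$ are morphisms on $X$ and each $v_S$ corresponds to a prime divisor $E_S\subset X$. The discrepancy of $E_S$ over $G$ equals $|S|-2$. We pull the bundles $\UU_i$ back to $X$, which does not change the cohomology of $\UU_\bi$. Let $H$ be the pull-back of the hyperplane class of $G$.

By \eqref{quadrics} we may regard $\UU_1$ as a sheaf of rational sections of $Z\otimes\OO_X(-H)$, namely of those sections for which all products $\eta_{ab}p_{ab}$ are regular. Let $\LL_T\subset\UU_1$ be the line subbundle spanned by $\omega_T$. Then $\LL_T\cong\phi_T^*\OO(-1)$ and
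\begin{equation}\label{triangle-order}
\LL_T\supset\eta_T\otimes\OO_X\Big(-H+\sum_{S\supset T}E_S\Big).
\end{equation}

\begin{lemma}\label{top}
Let $\NN=\OO_X(-rH+\sum n_SE_S)$. Then $H^{2k-4}(X,\NN)=0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $r=k$, and $n_S\ge|S|-1$ for some $S$;
\item[(ii)] $k=5$, $r=6$, and $n_{\hat1}+n_{\hat2}+n_{\hat3}+n_{\hat4}\ge12$.
\end{enumerate}
\end{lemma}

\begin{proof}
The canonical bundle of $G$ is $\OO(-k)$. By Serre duality the dual of $H^{2k-4}(X,\NN)$ is the space of sections $s\in H^0(G,\OO(r-k))$ such that
$$
v_S(s)\ge n_S-(|S|-2)\quad\text{for all } S.
$$
In case (i) the section $s$ is a constant which vanishes on $Y_S$. In case (ii) the space is invariant under the diagonal torus, so if it is non-zero then it contains some $p_{ab}$. But $\sum_{c\le4}v_{\hat c}(p_{ab})\le3$, while $\sum_{c\le4}(n_{\hat c}-2)\ge4$.
\end{proof}

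\begin{lemma}\label{second}
Let $k=5$. At the generic point of $X$ the bundle $\UU_2$ is generated by subsheaves of the form $\OO_X(-2H+\sum_{c\le4}n_{\hat c}E_{\hat c})$ with $\sum_{c\le4}n_{\hat c}\ge4$.
\end{lemma}

\begin{proof}
The rank of $\UU_2$ is $6\cdot5-(35-13)=8$. For a set $S=\{a_1<a_2<a_3<a_4\}$ containing $5$ and for $d\in S$ put
$$
\theta_{S,d}=\sum_{i=1}^4(-1)^ip_{da_i}\,\omega_{S\setminus a_i}\otimes c_{a_i}.
$$
This is a syzygy, because the coefficients of its image in $B_3$ are three-term Pl\"ucker relations.

Let $S=\{a,b,c,5\}$. The coefficients of $\theta_{S,d}$ at $c_bc_c\otimes c_a$ and $c_ac_c\otimes c_b$ are $\pm p_{da}p_{bc}$ and $\pm p_{db}p_{ac}$. These two tensors do not occur for the other three sets $S$. So the choices $d=a$ and $d=b$ give eight syzygies in total, and they are independent.

The coefficients of $\theta_{S,d}$ are quadratic in the Pl\"ucker coordinates and vanish to order $2$ along $E_S$. They also vanish along $E_{\hat e}$ for each $e\in S\setminus\{d,5\}$. Indeed, $p_{da_i}$ vanishes there if $a_i\ne e$, and so does $\omega_{S\setminus e}$. There are two such vertices $e$, which gives the total order at least $4$.
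\end{proof}

For the rest of the section $k=5$. For a tuple $\bT=(T_1,\ldots,T_5)$ of triangles put
$$
\eta_\bT=\eta_{T_1}\otimes\ldots\otimes\eta_{T_5},\qquad
\LL_\bT=\LL_{T_1}\otimes\ldots\otimes\LL_{T_5}\subset\UU_1^{\otimes5}.
$$

\begin{lemma}\label{line}
One has $H^5(X,\LL_\bT)=0$ for every tuple $\bT$.
\end{lemma}

\begin{proof}
The map $\phi_{abc}$ recovers $\ell_c$ from $\ell_a$ and $\ell_b$. Suppose that two distinct triangles of $\bT$ have a common edge, and that the triangles of $\bT$ cover all five vertices. Then the product of the maps $\phi_{T_i}$ is birational onto its image. So $\LL_\bT^{-1}$ is nef and big, and the Kawamata--Viehweg theorem \cite[Theorem 4.3.1]{Laz} gives $H^j(X,\LL_\bT)=0$ for $j<6$.

Two cases remain. If all $T_i$ lie in a set of four vertices, let $X'$ be a smooth projective model of $G(2,4)$ on which the maps $\phi_{T_i}$ are regular. Otherwise $\bT$ contains just two distinct triangles, say $123$ and $345$, and we put $X'=\PP^2\times\PP^2$. In both cases $X$ is birational over $X'$ to $X'\times\PP^2$; in the second case the last factor is given by $\phi_{234}$. The bundle $\LL_\bT$ comes from a line bundle on $X'$ and has the same cohomology. It remains to note that $\dim X'=4$.
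\end{proof}

\begin{lemma}\label{generation}
For every prime divisor of $X$ there are vertices $r\ne a$ with the following property. At the generic point of the divisor, $\UU_1$ is generated by the bundles $\LL_T$ such that either $r\notin T$ or $\{r,a\}\subset T$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation of the divisor, and trivialize $\OO_X(H)$ at its generic point. Choose $r,r'$ such that $v(p_{rr'})$ is minimal. Then choose $a\ne r$ such that $v(p_{ra})$ is maximal. For $j\ne r,a$ the relation
$$
p_{rr'}p_{aj}=p_{ra}p_{r'j}-p_{rj}p_{r'a}
$$
gives $v(p_{aj})\ge\min\big(v(p_{ra}),v(p_{rj})\big)=v(p_{rj})$. So $p_{rj}$ has the least valuation among the three edges of the triangle $\{r,a,j\}$.

Hence for a local section $\eta$ of $\UU_1$ the element $\eta_{rj}\,\eta_{\{r,a,j\}}$ is a local section of $\LL_{\{r,a,j\}}$. Subtracting these elements with suitable signs we achieve $\eta_{rj}=0$ for all $j\ne a$, and then also $\eta_{ra}=0$. Now $\eta$ is supported on $\hat r$, and we repeat the argument with fewer vertices.
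\end{proof}

\section{Elementary lemmas on triangles}
\label{section:elementary}

Throughout this section $k=5$, and a tuple means a sequence of five triangles. We prove the statements about $Z^{\otimes5}$ that are used in Section~\ref{section:conclusions}.

\begin{definition}
Let $|S|=3$ or $|S|=4$. A tuple is \emph{$S$-heavy} if at least $|S|-1$ of its five entries are contained in $S$. It is \emph{heavy} if it is $S$-heavy for some $S$.
\end{definition}

Introduce the following sets of tuples:
\begin{itemize}
\item $\Sigma_0$ consists of the tuples all of whose triangles contain $5$;
\item $\Sigma_1$ consists of the tuples that are $\hat c$-heavy for some $c\le4$;
\item $\Sigma_2$ consists of the tuples that are $\hat c$-heavy for some $c\le5$;
\item $\Sigma_3$ consists of all heavy tuples.
\end{itemize}
The tensors $\eta_\bT$, $\bT\in\Sigma_0$, form a basis of $Z^{\otimes5}$. A triangle containing $5$ lies in exactly two of the sets $\hat1,\ldots,\hat4$. Since $5\cdot2>4\cdot2$, we have $\Sigma_0\subset\Sigma_1\subset\Sigma_2\subset\Sigma_3$.

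\begin{lemma}\label{wheel}
Let $N\subset Z^{\otimes5}$ be the span of the tensors $\eta_{\bT'}$, where $\bT'\in\Sigma_1$ is $\hat5$-heavy. Then $\eta_\bT\in N$ for every $\hat5$-heavy tuple $\bT$.
\end{lemma}

\begin{proof}
The space $Z$ is spanned by the triangles in $\hat5$ and the triangles $145$, $245$, $345$. Keep three entries of $\bT$ that lie in $\hat5$ and expand the other two. Each resulting tuple omits one of $145$, $245$, $345$, and by symmetry we may assume that it omits $145$. So we may assume that $\eta_\bT\in W^{\otimes5}$, where $W=Z_{\hat5}+Z_{\hat1}$ is the space of cycles that avoid the edge $15$.

Let $A_5\subset W^{\otimes5}$ be the span of the tensors with at least three factors in $Z_{\hat5}$, and define $A_1$ similarly using $Z_{\hat1}$. We have to show that $A_5\subset N$. The space $W$ has the basis
$$
234;\qquad 124,\ 134;\qquad 245,\ 345,
$$
and both $A_5$ and $A_1$ are spanned by monomials in this basis. Hence $A_5\cap A_1$ is spanned by tuples that are both $\hat5$-heavy and $\hat1$-heavy, so $A_5\cap A_1\subset N$. It is therefore enough to prove that
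\begin{equation}\label{sum}
W^{\otimes5}=(N\cap A_5)+A_1.
\end{equation}

Let $D\subset W$ be the space of cycles that avoid the edges $23$, $24$, $34$. The triangles $235$, $245$, $345$ form a basis of $Z_{\hat1}$, and each of them uses exactly one of these three edges. So $W=Z_{\hat1}\oplus D$. Modulo $A_1$, the space $W^{\otimes5}$ is spanned by tensors with at most two factors from this basis and the other factors in $D$. All factors of such a tensor avoid one of the three edges. By the symmetry in $2,3,4$ we may assume that it is the edge $23$.

The cycles that avoid $15$ and $23$ have the basis $124$, $134$, $245$, $345$. Consider a tuple formed from these four triangles. It has three entries in $\{124,245\}$ or three entries in $\{134,345\}$, so it belongs to $\Sigma_1$. It also has three entries in $\{124,134\}$ or three entries in $\{245,345\}$. In the first case its tensor lies in $N\cap A_5$, and in the second case it lies in $A_1$. This proves \eqref{sum}.
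\end{proof}

\begin{lemma}\label{steps}
Let $i=0,1,2$ and $\bT\in\Sigma_{i+1}\setminus\Sigma_i$. Then there is a set $S$ such that $\bT$ is $S$-heavy and $\eta_\bT$ is a linear combination of tensors $\eta_{\bT'}$ with $S$-heavy $\bT'\in\Sigma_i$.
\end{lemma}

\begin{proof}
For $i=0$ the tuple is $S$-heavy for some $S=\hat c$ that contains $5$. Expand all entries in the basis of triangles containing $5$. A triangle in $S$ expands into triangles in $S$, so all resulting tuples are $S$-heavy. The case $i=1$ is Lemma \ref{wheel}.

For $i=2$ the tuple contains some triangle $S=\{a,b,c\}$ twice. Let $d,e$ be the other two vertices. The space $Z$ is spanned by the triangles in $\hat d$, the triangles in $\hat e$, and the triangle $\{a,d,e\}$. Keep two entries equal to $S$ and expand the other three. Each resulting tuple is $\hat d$-heavy, or $\hat e$-heavy, or contains $\{a,d,e\}$ three times. In all cases it belongs to $\Sigma_2$.
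\end{proof}

\begin{lemma}\label{enough}
Let $r\ne a$ be vertices. Suppose that every triangle $T$ of a tuple satisfies $r\notin T$ or $\{r,a\}\subset T$. Then the tuple is heavy.
\end{lemma}

\begin{proof}
Suppose not. Then the five triangles are distinct and at most two of them lie in $\hat r$. So the tuple consists of all three triangles $\{r,a,j\}$ and two triangles in $\hat r$. One of the latter contains $a$, say it is $\{a,j,j'\}$. Then the tuple is $\{r,a,j,j'\}$-heavy, which is a contradiction.
\end{proof}

\section{Conclusions on singularities for small $k$}
\label{section:conclusions}

We now combine the previous two sections. The cohomology of top degree comes first.

\begin{proposition}\label{topvanishing}
For $k=4$ one has $H^4(X,\UU_1^{\otimes4})=0$. For $k=5$ one has
$$
H^6(X,\UU_1^{\otimes5})=H^6(X,\UU_1^{\otimes6})=H^6(X,\UU_1^{\otimes4}\otimes\UU_2)=0.
$$
\end{proposition}

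\begin{proof}
A map of coherent sheaves that is surjective at the generic point is surjective on the cohomology of top degree. At the generic point $\UU_1$ is generated by the bundles $\LL_T$ with $k\in T$. So we can use \eqref{triangle-order} and Lemma \ref{top}.

For $k=4$ there are three such triangles, so in a product of four of them one is repeated. For $k=5$ a product of five of them corresponds to a tuple from $\Sigma_0$, which is heavy. In both cases Lemma \ref{top}(i) applies.

For $k=5$ each factor $\LL_T$ with $5\in T$ contributes $2$ to the sum $\sum_{c\le4}n_{\hat c}$. By Lemma \ref{second} the factor $\UU_2$ contributes at least $4$. Hence Lemma \ref{top}(ii) applies to the last two groups.
\end{proof}

\begin{proposition}\label{subtop}
For $k=5$ one has $H^5(X,\UU_1^{\otimes5})=0$.
\end{proposition}

\begin{proof}
For a set $\Sigma$ of tuples put $\FF_\Sigma=\sum_{\bT\in\Sigma}\LL_\bT\subset\UU_1^{\otimes5}$. For $\Sigma=\Sigma_0$ the sum is direct, so $H^5(X,\FF_{\Sigma_0})=0$ by Lemma \ref{line}. We add the remaining tuples of $\Sigma_1$, then of $\Sigma_2$, and then of $\Sigma_3$, one at a time, and check that $H^5$ remains zero.

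Let $\bT$ be the tuple added to the current set $\Sigma$. Take $S$ from Lemma~\ref{steps} and put
$$
\NN=\OO_X\big(-5H+(|S|-1)E_S\big).
$$
By \eqref{triangle-order} one has $\eta_{\bT'}\otimes\NN\subset\LL_{\bT'}$ for every $S$-heavy tuple $\bT'$. Therefore Lemma \ref{steps} gives
$$
\eta_\bT\otimes\NN\subset\FF_\Sigma\cap\LL_\bT.
$$
Both sheaves have rank one, and $H^6(X,\NN)=0$ by Lemma \ref{top}(i). Hence $H^6(X,\FF_\Sigma\cap\LL_\bT)=0$. The exact sequence
$$
H^5(\FF_\Sigma)\oplus H^5(\LL_\bT)\to H^5(\FF_\Sigma+\LL_\bT)\to H^6(\FF_\Sigma\cap\LL_\bT)
$$
and Lemma \ref{line} show that the middle group vanishes.

Thus $H^5(X,\FF_{\Sigma_3})=0$. By Lemmas \ref{generation} and \ref{enough} the support of $\UU_1^{\otimes5}/\FF_{\Sigma_3}$ contains no divisor. So its dimension is at most $4$, and the quotient has no fifth cohomology either.
\end{proof}

\begin{theorem}\label{mainth}
If $\min(k,m)\le5$, then $C_{k,m}$ has rational singularities. Hence for $\min(k,n-k)\le5$ the variety $V(k,n)$ is normal, Cohen--Macaulay and has rational singularities.
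\end{theorem}

\begin{proof}
By Lemma \ref{charts} and transposition it is enough to consider $C_{k,m}$ with $k\le5$. We use induction on $k$, the case $\min(k,m)\le2$ being trivial.

Let $k\ge3$. The variety $C_{k,k-1}\cong C_{k-1,k}$ has rational singularities by induction. By Proposition \ref{criterion} one has $H^j(M,\UU_\bi)=0$ for $j\ge|\bi|>0$ whenever $\bi$ has at most $k-1$ non-zero entries. By the same proposition it remains to consider $\bi$ with at least $k$ non-zero entries, and
$$
k\le|\bi|\le j\le\dim M=2k-4.
$$
For $k=3$ there is nothing to check. For $k=4$ we get the group $H^4(\UU_1^{\otimes4})$. For $k=5$ we get the groups $H^5(\UU_1^{\otimes5})$, $H^6(\UU_1^{\otimes5})$, $H^6(\UU_1^{\otimes6})$ and $H^6(\UU_1^{\otimes4}\otimes\UU_2)$. All of them vanish by Propositions \ref{topvanishing} and \ref{subtop}.
\end{proof}

\begin{corollary}
Let $n>d+1$, and suppose that $d\le4$ or $n\le d+6$. Then $V_{d,n}$ has rational singularities at every configuration that spans $\PP^d$. The quotient $V_{d,n}/\!/\mathrm{SL}_{d+1}$ has rational singularities for every ample linearization.
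\end{corollary}

\begin{proof}
Consider the $(d+1)\times n$ matrices of full rank with non-zero columns. They form a principal bundle over the spanning configurations in $(\PP^d)^n$, and also over an open subset of $G(d+1,n)$. The preimages of $V_{d,n}$ and $V(d+1,n)$ coincide, which proves the first statement. Semistable configurations span $\PP^d$, and a quotient of a variety with rational singularities by a reductive group has rational singularities \cite{Bou}.
\end{proof}

\begin{remark}
For $3\le k\le5$ the formula \eqref{tor} now describes the minimal free resolution of $\C[C_{k,m}]$. For $t=1$ only the terms with $|\bi|\le2k-3$ contribute. So for all $m$ the ideal of $C_{k,m}$ is generated by polynomials of degree at most $4k-6$, each involving at most $2k-3$ columns.
\end{remark}

\section{An application to Jordan pairs}
\label{section:jordan}

In this section we attach to every $3$-graded Lie algebra a function that is integral over $\C[C_{k,k}]$, and deduce the absence of special identities of small degree.

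Let $k,m\ge2$ and $n=k+m$. Sending $y_m$ to infinity, we identify $A=\C[C_{k,m}]$ with the ring generated by the functions \eqref{cauchy} for $j<m$ and the functions $c_{im}=u_iv_m$. We denote the $n-1$ remaining variables $x_i,y_j$ also by $z_a$, $a\in J$. The rational functions of the $z_a$ that are invariant under translations and dilations form the function field of $\Mbar_{0,n}$. This field is generated by the cross-ratios $c_{ij}c_{i'j'}/(c_{ij'}c_{i'j})$, so it lies in the fraction field of $A$.

Recall that $\Mbar_{0,n}$ is smooth and projective, and its boundary is a normal crossing divisor with components $D_I$, where $I\subset J$ and $2\le|I|\le n-2$. If two components meet, then the corresponding sets are nested or disjoint (see \cite{Ke}). For a function $F$ let $\ord_IF$ be its order in $\varepsilon$ after the substitution $z_a=z_*+\varepsilon z_a'$, $a\in I$. For a function on $\Mbar_{0,n}$ this is the order along $D_I$.

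A \emph{matching monomial} $g$ is a product of entries $c_{ij}$ from distinct rows and distinct columns. If $I$ contains $s$ of its rows and $t$ of its columns, then $\ord_Ig\ge-\min(s,t)$.

\begin{lemma}\label{greedy}
Fix a point $\xi\in\Mbar_{0,n}$, not necessarily closed, a set of rows, and a set of equally many columns. Then there is a matching monomial $g_0$ on these rows and columns such that $\ord_Ig_0=-\min(s,t)$ for all $D_I\ni\xi$.
\end{lemma}

\begin{proof}
Go through the sets $I$ with $\xi\in D_I$ in the order of increasing size. In each of them match as many of the still unmatched rows and columns as possible. At the end match the rest arbitrarily.
\end{proof}

From now on $m=k$, so that $|J|=2k-1$. In the free associative algebra with generators $t_a$, $a\in J$, consider the element
$$
\Omega_J=\sum_{\sigma}P_\sigma\,t_{\sigma_1}\cdots t_{\sigma_{|J|}},\qquad
P_\sigma=\prod_{i=1}^{|J|-1}\frac1{z_{\sigma_i}-z_{\sigma_{i+1}}},
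$$
where $\sigma$ runs over the orderings of $J$. Such expressions are familiar from the theory of the Knizhnik--Zamolodchikov equations, cf. \cite{SV}. For every $b\in J$ one has the Ward identity
\begin{equation}\label{ward}
\Omega_J=\sum_{a\in J\setminus b}\frac1{z_a-z_b}\,\Omega_{J\setminus b}\big|_{t_a\mapsto[t_a,t_b]}.
\end{equation}
Indeed, inserting $b$ between neighbours $a$ and $a'$ multiplies $P_\sigma$ by
$(z_a-z_b)^{-1}-(z_{a'}-z_b)^{-1}$, and inserting it at an end gives one of these two terms. By induction $\Omega_J$ is a Lie polynomial in the $t_a$.

\begin{lemma}\label{poles}
Let $\g=\g_{-1}\oplus\g_0\oplus\g_1$ be a $\Z$-graded Lie algebra. Substitute homogeneous elements of $\g$ for the $t_a$. Let $I\subset J$ be non-empty, and let $\delta$ be the sum of the degrees of $t_a$, $a\in I$. Then $\ord_I\Omega_J\ge|\delta|-|I|$.
\end{lemma}

\begin{proof}
We use induction on $|I|$, for an arbitrary finite set $J$. For $|I|=1$ the statement holds since $|\delta|\le1$. Otherwise apply \eqref{ward} with $b\in I$. In a non-zero term with $a\in I$ the first factor has a simple pole, and the sum of degrees over $I\setminus b$ is still $\delta$. In a term with $a\notin I$ the first factor has no pole, and the sum of degrees changes by at most $1$. In both cases the estimate follows.
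\end{proof}

Let $\Lie_J$ be the space of multilinear Lie polynomials in the $t_a$. Call an ordering of $J$ \emph{alternating} if it has the pattern $xyx\ldots yx$.

\begin{proposition}\label{normal-identity}
Assume that $C_{k,k}$ is normal. Let $\Lambda\in\Lie_J$ be such that all alternating words occur in $\Lambda$ with coefficient $0$. Then $\Lambda$ vanishes under every substitution of elements of $\g_1$ for the generators of type $x$ and elements of $\g_{-1}$ for the generators of type $y$.
\end{proposition}

\begin{proof}
Fix such a substitution and a linear function $\lambda$ on $\g$. Put $F=\lambda(\Omega_J)$ and $w=\prod u_i^2\prod v_j^2$. We claim that $wF$ is integral over $A$. For any matching monomial $g$ on all rows and columns, the ratio $wF/g^2$ is a rational function on $\Mbar_{0,2k}$ with poles only on the boundary. In particular, $wF$ lies in the fraction field of $A$.

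Let $\nu$ be a valuation of this field that is non-negative on $A$. Let $\xi$ be its centre on $\Mbar_{0,2k}$, and take $g_0$ from Lemma \ref{greedy}. If $I$ contains $s$ rows and $t$ columns, then by Lemma \ref{poles}
$$
\ord_IF\ge|s-t|-(s+t)=-2\min(s,t).
$$
So $wF/g_0^2$ is regular at $\xi$, and $\nu(wF)\ge2\nu(g_0)\ge0$. This proves the claim.

Since $A$ is normal, $wF$ is a linear combination of monomials in the $c_{ij}$ that have degree $2$ in each row and each column. Such a monomial corresponds to a union of cycles in the complete bipartite graph. Delete the vertex $y_k$. A single cycle becomes an alternating path, and any other union becomes a disconnected graph on $J$. Thus $F$ is a linear combination of the functions $P_\sigma$ with alternating $\sigma$, and of products of factors $(z_a-z_b)^{-1}$ along disconnected graphs.

For an ordering $\tau$ of $J$ let $\Res_\tau$ take successively the residues in $z_{\tau_2},z_{\tau_3},\ldots$ at the point $z_{\tau_1}$. It kills a product along a disconnected graph: in a component that does not contain $\tau_1$, the variable that comes first has no pole at $z_{\tau_1}$. By \eqref{ward} one has
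$$
\Res_\tau\Omega_J=\pm[\ldots[[t_{\tau_1},t_{\tau_2}],t_{\tau_3}],\ldots].
$$
These elements span $\Lie_J$, so there is a linear combination $\Res$ of the operators $\Res_\tau$ with $\Res\,\Omega_J=\Lambda$. Then $\Res\,P_\sigma$ is the coefficient of the word $\sigma$ in $\Lambda$, which is zero for alternating $\sigma$. Hence $\lambda(\Lambda)=\Res\,F=0$ for every $\lambda$.
\end{proof}

By the Tits--Kantor--Koecher construction every Jordan pair has the form $(\g_1,\g_{-1})$ for some $\g$ as above, with $\{x,y,z\}=[[x,y],z]$ (see \cite{LN}). A Jordan pair or triple system is \emph{special} if it embeds into an associative algebra with the product $\{x,y,z\}=xyz+zyx$.

\begin{corollary}\label{identity}
If $C_{k,k}$ is normal, then every homogeneous identity of degree $2k-1$ that holds in special Jordan pairs holds in all Jordan pairs.
\end{corollary}

\begin{proof}
After linearization we may assume that the identity is multilinear, with $k$ variables of type $x$ and $k-1$ variables of type $y$. Writing the triple products as double commutators we get $\Lambda\in\Lie_J$. If we delete from $\Lambda$ all words with two adjacent letters of the same type, we get the associative expansion of the identity, which is zero. So Proposition \ref{normal-identity} applies.
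\end{proof}

\begin{theorem}\label{jordanth}
Jordan pairs and Jordan triple systems over $\C$ have no special identities of degree less than $11$.
\end{theorem}

\begin{proof}
Homogeneous identities have odd degree, so for pairs this follows from Theorem \ref{mainth} and Corollary \ref{identity}. Take a multilinear identity of special triple systems, and group its monomials by the set of variables standing in odd positions. The associative expansions of different groups involve different words. So each group is an identity of special pairs. It therefore holds in the Jordan pair $(T,T)$ for every Jordan triple system $T$.
\end{proof}

\section{Negative results}
\label{section:negative}

Here we check that the bounds in Theorems \ref{mainth} and \ref{jordanth} are sharp. We use Glennie's identity of degree $9$ for Jordan algebras \cite{Gl}, written for pairs (cf. \cite{LM}). Put $Q_xy=\frac12\{x,y,x\}$. For $a,b$ of one type and $z,e$ of the other type put
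$$
h(a,b)=\{Q_az,\,e,\,\{a,Q_zQ_be,b\}\}-Q_aQ_z\{a,Q_eQ_bz,b\}.
$$

\begin{lemma}\label{glennie}
The identity $h(a,b)=h(b,a)$ of degree $11$ holds in special Jordan pairs and triple systems, but it fails in the Albert algebra.
\end{lemma}

\begin{proof}
In an associative algebra one finds
$$
h(a,b)=azaeazbebzb+bzbebzaeaza,
$$
which is symmetric in $a$ and $b$. In the Albert algebra of Hermitian $3\times3$ octonion matrices take $e=1$, $a=E_{12}+E_{21}$ and $b=E_{23}+E_{32}$. Let $z$ have zero diagonal and the entries $z_{12}=\alpha$, $z_{23}=\beta$, $z_{13}=\gamma$.

The second terms of $h(a,b)$ and $h(b,a)$ have zero entry in position $(1,3)$. For the first terms this entry equals, respectively,
$$
\bar\alpha\,(zb^2z)_{12}=\bar\alpha(\gamma\bar\beta)
\quad\text{and}\quad
(za^2z)_{23}\,\bar\beta=(\bar\alpha\gamma)\bar\beta.
$$
These differ for suitable $\alpha,\beta,\gamma$, since the octonions are not associative.
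\end{proof}

To pass from normality to the Cohen--Macaulay property we need one more statement.

\begin{proposition}\label{codimone}
Let $k,m\ge3$. Then $C_{k,m}$ is regular in codimension one.
\end{proposition}

\begin{proof}
We show first that $C_{k,m}$ is normal at every matrix that has a row without zeros and a column without zeros. Let these be the first row and column. After splitting off a torus we may assume that their entries equal $1$. For matrices with non-zero entries, the rank condition then says that $(1/c_{ij}-1)_{i,j\ge2}$ has rank at most one. So we get an open subset of the closure of the torus of rank one matrices in a product of projective lines.

The standard affine charts of this closure are the spectra of semigroup rings. Each semigroup is generated by the columns of the incidence matrix of a bipartite graph, taken with some signs. This matrix is totally unimodular, so the semigroups are saturated and the charts are normal.

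Now let $D\subset C_{k,m}$ be a prime divisor, so that $\dim D=2n-5$ with $n=k+m$. Let $\Delta$ be the bipartite graph of the entries that do not vanish identically on $D$. It is enough to show that $\Delta$ has a full row and a full column.

Suppose that $\Delta$ is disconnected. Then $D$ lies in a product of two varieties $C_{k',m'}$ whose values of $n'=k'+m'\ge1$ add up to $n$ (we allow $k'$ or $m'$ to be zero). Each has dimension at most $2n'-2$, and at most $2n'-4$ if $n'\ge3$. This gives $\dim D\le2n-6$, which is impossible. So $\Delta$ is connected.

Let $\nu$ be a discrete valuation with centre $D$, and let $\xi$ be its centre on $\Mbar_{0,n}$. A cycle of $\Delta$ splits into two matching monomials $g$ and $g'$ with the same rows and columns. Take $g_0$ from Lemma \ref{greedy}. The function $g/g_0$ is regular at $\xi$, and $\nu(g)=0\le\nu(g_0)$. So $g/g_0$ is a unit at $\xi$. The same holds for $g'/g_0$, and hence for $g/g'$.

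The field $\C(D)$ is generated by such ratios $g/g'$ and by the $n-1$ entries on a spanning tree of $\Delta$. Therefore the residue field of $\xi$ has transcendence degree at least $n-4$. Since $\dim\Mbar_{0,n}=n-3$, the point $\xi$ lies on at most one boundary divisor $D_I$. Put $I=\varnothing$ if there is none. Each cross-ratio is then a unit at $\xi$ times a power of the local equation of $D_I$. Hence there are numbers $\alpha_i$, $\beta_j$, $\kappa$ such that
$$
\nu(c_{ij})=
\begin{cases}
\alpha_i+\beta_j-\kappa,& x_i,y_j\in I,\\
\alpha_i+\beta_j,&\text{otherwise}.
\end{cases}
$$
Every row of this matrix has minimum $0$. So two rows coincide if both lie in $I$ or both lie outside $I$, and the same is true for the columns. Thus $\Delta$ is obtained by repeating rows and columns from a connected bipartite graph with at most two rows and at most two columns. Such a graph has a full row and a full column.
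\end{proof}

\begin{theorem}\label{classification}
The following conditions are equivalent:
\begin{enumerate}
\item $V(k,n)$ has rational singularities;
\item $V(k,n)$ is Cohen--Macaulay;
\item $V(k,n)$ is normal;
\item $\min(k,n-k)\le5$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{mainth} the last condition implies the others. Let $k\ge6$ and $m=n-k\ge6$. By Lemma \ref{glennie} and Corollary \ref{identity} the variety $C_{6,6}$ is not normal. It is a retract of $C_{k,m}$, by restriction to a block and extension by zero. A retract of a normal variety is normal, so $C_{k,m}$ is not normal. By Proposition \ref{codimone} and Serre's criterion it is not Cohen--Macaulay either. It remains to apply Lemma~\ref{charts}.
\end{proof}

\end{document}
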